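# Capillary waves and the free energy surface of two-step nucleation in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fluctuation in a two dimensional bulk phase that consists of a core of one phase inside a shell of another. Existing theories of its free energy surface (FES) treat the two interfaces as rigid circles coupled by an empirical potential. We allow both interfaces to carry capillary waves, and evaluate the FES of the resulting model exactly. The interaction between the interfaces is given by one universal function, and the only inputs are surface tensions and chemical potentials. We show that the "fluctuation phase transition" (FPT) occurs at exactly one size whenever the core phase is more stable than the shell phase. We locate the FPT, its lower spinodal and the nucleation barrier beyond the order of classical nucleation theory. Each acquires a divergent correction with a fractional exponent, and there is no upper spinodal. We also extend the analysis to incomplete wetting. With no fitted parameter, the predicted radius at the FPT lies within 12% of four published lattice model values, which the classical estimate exceeds by 27% to 49%.

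## I. INTRODUCTION

Local fluctuations determine how a metastable phase decays. In the simplest case a droplet of the stable phase appears and grows, and classical nucleation theory (CNT) estimates its free energy from one surface tension and one chemical potential difference. Many systems take a less direct route. In two-step nucleation (TSN), the parent phase $\mathcal A$ first produces a cluster of an intermediate phase $\mathcal B$, and the stable phase $\mathcal C$ then forms inside it [1,2]. The thermodynamics of this process is contained in the FES $G(n,f)$, where $n$ is the size of the cluster and $f$ is its fraction of $\mathcal C$ [3,4].

James *et al.* [5] showed that the conversion from $\mathcal B$ to $\mathcal C$ is a property of the fluctuation itself, and called it a FPT. In two dimensions (2D), their CNT analysis places it at the radius

$$R_c=\frac{2(\sigma_{\mathcal{AC}}-\sigma_{\mathcal{AB}})}{g},\tag{1}$$

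where the $\sigma$ are surface tensions and $g=\mu_{\mathcal B}-\mu_{\mathcal C}$ is the chemical potential difference per unit area. Their simulations of a 2D lattice model showed a first-order transition between two channels of the FES, and at one state point both channels were seen to end at spinodals. Eaton *et al.* [6] later reproduced the simulated FES with the core-shell theory of Iwamatsu [4]. That theory couples two circular interfaces by an exponential potential, whose amplitude and range were obtained at each state point from further simulations of planar interfaces.

Interfaces in 2D are rough, however, and two rough interfaces that cannot cross repel each other with a power law [7,8]. An exponential potential can imitate this repulsion only over a limited range of separations. Moreover, Ref. [5] assumed that $\mathcal B$ completely wets $\mathcal C$, and left incomplete wetting as an open problem.

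Our first aim is to derive the FES from the fluctuations of the two interfaces, with no empirical interaction. Our second is to find how the FPT depends on wetting. Section II defines the model and gives its FES. Sections III and IV derive the consequences for the FPT and for TSN, and Section V treats incomplete wetting. We compare with published simulations in Section VI and with earlier theory in Section VII. The longer derivations are in the Supplemental Material (SM).

Our results are exact, or asymptotically exact, for the capillary-wave model of Section II. We do not derive that model from a lattice Hamiltonian.

## II. CAPILLARY-WAVE ANALYSIS OF FLUCTUATIONS

We measure energies in units of $kT$ and areas in units of the area per molecule. The surface tensions are isotropic, and we write

$$\sigma_1=\sigma_{\mathcal{AB}},\quad \sigma_2=\sigma_{\mathcal{BC}},\quad \sigma_+=\sigma_1+\sigma_2,\quad \sigma_r=\frac{\sigma_1\sigma_2}{\sigma_+},\quad \lambda=\frac{\sigma_+}{\sigma_1}.$$

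We set $g_1=\mu_{\mathcal A}-\mu_{\mathcal B}$ and assume $g>0$. Until Section V the wetting is complete.

Consider first one closed interface of tension $\sigma$ enclosing an area $\pi\rho^2$. To second order in its radial displacement $\delta(\theta)$, its length is $2\pi\rho+(2\rho)^{-1}\oint(\delta'^2-\delta^2)\,d\theta$, where $\delta$ has zero mean. The first Fourier mode costs nothing, since it translates the center by a vector $\mathbf c$. The other modes are Gaussian, so that

$$\delta=\mathbf c\cdot\mathbf u(\theta)+\sqrt{\rho/\sigma}\;\xi(\theta),\qquad \xi(\theta)=\sum_{k\ge2}\frac{X_k\cos k\theta+Y_k\sin k\theta}{\sqrt{\pi(k^2-1)}}.\tag{2}$$

Here $\mathbf u=(\cos\theta,\sin\theta)$, and the $X_k$ and $Y_k$ are independent standard normal variables. As shown in SM Section S1, the total weight of these shapes is

$$\frac1{2\pi}\left(\frac\sigma\rho\right)^{3/2}e^{-2\pi\sigma\rho}\,d\rho\,d^2\mathbf c .\tag{3}$$

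Equation (3) agrees with the known theory of a single 2D droplet, including its logarithmic term and its nucleation prefactor [9,10].

Our model consists of two such interfaces, enclosing the areas $n=\pi R^2$ and $fn=\pi r^2$. Their weights are multiplied by the bulk factor $\exp(\pi g_1R^2+\pi gr^2)$. Their only interaction is that they may not cross:

$$R-r+\sqrt{R/\sigma_1}\,\xi_1(\theta)-\sqrt{r/\sigma_2}\,\xi_2(\theta)-\mathbf c\cdot\mathbf u(\theta)>0\quad\text{for all }\theta,\tag{4}$$

where $\mathbf c$ is now the position of the core relative to the cluster.

The two random terms in Eq. (4) are independent Gaussian fields with proportional covariances. Their difference therefore has the distribution of $w\,\xi$, and the constraint depends on one scaled shell thickness $x$, where

$$w^2=\frac R{\sigma_1}+\frac r{\sigma_2},\qquad x=\frac{R-r}{w}.$$

Averaging Eq. (4) over shapes and integrating over $\mathbf c$ gives $w^2U(x)$, with

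$$U(x)=\Big\langle\,\text{area of }\{\mathbf c:\ \mathbf c\cdot\mathbf u(\theta)<x+\xi(\theta)\text{ for all }\theta\}\,\Big\rangle .\tag{5}$$

The function $U$ contains no material parameter.

We define free energies as minus the logarithm of the weight per unit area of $\mathcal A$, per unit $n$ and, when there is a core, per unit $f$. Using $dn=2\pi R\,dR$ and $df=2r\,dr/R^2$, we obtain for a cluster with no core

$$G_{\mathcal B}(n)=2\pi\sigma_1R-\pi g_1R^2+\ln\!\big(4\pi^2R^{5/2}\sigma_1^{-3/2}\big),\tag{6}$$

and for the full FES

$$\boxed{\,G(n,f)=G_{\mathcal B}(n)+2\pi\sigma_2r-\pi gr^2-\ln\!\left[\frac{\sigma_2^{3/2}R^2w^2}{4\pi r^{5/2}}\;U\!\left(\frac{R-r}{w}\right)\right].}\tag{7}$$

Cores of molecular size are ordinary fluctuations of $\mathcal B$ and are already counted in $\mu_{\mathcal B}$. We therefore identify the $\mathcal B$ channel with Eq. (6), and use Eq. (7) for larger cores.

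To use Eq. (7) we need the properties of $U$. Let $\eta(\theta)$ be a standard Brownian excursion of duration $2\pi$, and let $\bar\eta$ be its mean height. In SM Section S1 we show that

$$U(x)=\Big\langle \exp\Big[\tfrac12\oint(\eta-\bar\eta)^2d\theta\Big]\,\mathbf 1(\bar\eta<x)\Big\rangle .\tag{8}$$

In SM Section S2 we show that $\ln U$ is increasing and concave, that $U\le\pi x^2$, and that

$$U(x)\simeq\begin{cases}\dfrac{4\pi}{3}z_1^{3/2}\,x^{-2}\,e^{-b/x^2}, & x\to0,\\[2mm] \pi x^2,& x\to\infty .\end{cases}\tag{9}$$

Here $-z_1=-2.338$ is the first zero of the Airy function, and $b=4\pi z_1^3/27=5.949$. For a thick shell, $w^2U$ is thus the area $\pi(R-r)^2$ in which the core can wander. For a thin shell, $-\ln U$ is a repulsion proportional to $R/(R-r)^2$.

## III. FLUCTUATION PHASE TRANSITION

The difference $G-G_{\mathcal B}$ does not contain $g_1$. The results of this section therefore hold whether $\mathcal A$ is stable or metastable.

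Let $r_0=\sigma_2/g$ be the critical radius of $\mathcal C$ in bulk $\mathcal B$. We define the $\mathcal C$ channel by $r\ge r_0$; as shown below, every local minimum of Eq. (7) in $f$ lies in this range. Its weight relative to the $\mathcal B$ channel is

$$W(R)=e^{G_{\mathcal B}-G_{\mathcal C}}=\frac1{2\pi}\int_{r_0}^R\left(\frac{\sigma_2}r\right)^{3/2}e^{\Phi(r)}\,w^2U(x)\,dr,\tag{10}$$

where $\Phi(r)=\pi gr^2-2\pi\sigma_2r$. The FPT occurs when $W=1$.

At fixed $r$, $w$ increases with $R$. So does $x$, because $\partial x/\partial R=w^{-1}[1-(R-r)/(2\sigma_1w^2)]>0$. Hence $W$ increases strictly from zero at $R=r_0$, and it is unbounded by Eq. (9). For every $g>0$ there is therefore exactly one FPT.

We next let $g\to0$ at fixed surface tensions, so that the clusters are large. In SM Section S3 we show that, for $gR$ in any compact range above $\sigma_2$,

$$\ln W=\Phi(R)-2\pi R\,E(h)+\tfrac32\ln\lambda+O(g^{1/6}),\tag{11}$$

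where

$$h=g-\frac{\sigma_2}R,\qquad E(h)=z_1\left(\frac{h^2}{2\sigma_r}\right)^{1/3}.$$

The field $h$ presses the core against the outer interface, and $E(h)$ is the excess free energy per unit length of the shell.

Equation (11) and the monotonicity of $W$ first give $gR_c\to2\sigma_2$. Setting $\ln W=0$ then gives

$$gR_c-2\sigma_2=2E(h)-\frac{3\ln\lambda}{2\pi R_c}+o(g).$$

The right side is $O(g^{2/3})$, so $h=(g/2)[1+O(g^{2/3})]$, and we may replace $E(h)$ by $E(g/2)$ with an error $o(g)$. The result is

$$\boxed{\,R_c=\frac{2\sigma_2}g+\frac{z_1}{(\sigma_rg)^{1/3}}-\frac{3\ln\lambda}{4\pi\sigma_2}+o(1).}\tag{12}$$

Equation (12) shows where Eq. (1) fails. A planar $\mathcal{AC}$ interface has the tension $\sigma_++E(g)$. Inserting this in Eq. (1) gives a fluctuation term that is too large by a factor $2^{2/3}$. At the FPT the Laplace pressure of the core cancels half of $g$, so the planar tension must be evaluated at $g/2$.

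The same calculation shows that the shell thickness in the $\mathcal C$ channel is concentrated at

$$R-r\simeq\tfrac23z_1\,(2\sigma_rh)^{-1/3}.\tag{13}$$

At the FPT, $1-f$ therefore vanishes as $n_c^{-1/3}$. The second term of Eq. (12) is exactly $3/2$ times the leading shell thickness.

The transition is first-order. For fixed $0<f<1$ the logarithm in Eq. (7) is $O(\ln g)$, so that

$$G(n_c,f)-G_{\mathcal B}(n_c)\simeq\frac{4\pi\sigma_2^2}{g}\big(\sqrt f-f\big).\tag{14}$$

The channels are thus separated by a ridge at $f\simeq1/4$ whose height diverges as $\pi\sigma_2^2/g$. For bounded $R-R_c$, Eq. (11) gives $\ln W\to2\pi\sigma_2(R-R_c)$. The average composition over the two channels, $W/(1+W)$ in this limit, switches from 0 to 1 over a range of radii that stays finite while $R_c$ diverges.

We now turn to the spinodals. Let $\psi=(\ln U)'$, which is positive and nonincreasing, and diverges as $x\to0$. Differentiating Eq. (7) at fixed $R$ gives

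$$\frac{\partial G}{\partial r}=-2\pi(gr-\sigma_2)+\left(\frac5{2r}-\frac1{\sigma_2w^2}\right)+\frac{\psi(x)}w\left(1+\frac x{2\sigma_2w}\right).\tag{15}$$

The second term is positive because $\sigma_2w^2>r$. For $r\le r_0$ the whole slope is therefore positive, whatever the values of $R$ and $g$. A small core always has to climb, and so the $\mathcal B$ channel has no spinodal.

The $\mathcal C$ channel does have one. In SM Section S4 we show that it appears at

$$\boxed{\,R_s=\frac{\sigma_2}g+\frac{y_s+o(1)}{2\pi\sqrt{\lambda g}},\qquad y_s=\inf_{x>0}\big[2\pi\lambda x+\psi(x)\big],}\tag{16}$$

and that it persists at all larger $R$. The constant $y_s$ is positive and depends only on the ratio of the two tensions. The ratio $n_s/n_c$ tends to $1/4$, but slowly, since the correction in Eq. (16) is of relative order $g^{1/2}$.

## IV. TWO-STEP NUCLEATION AND BULK PHASE BEHAVIOR

We now take $\mathcal A$ to be metastable, with $g_+=g_1+g>0$, and approach the triple point at fixed $\gamma=g_1/g$. The critical size $n^*$ locates the maximum of $G_1=-\ln(e^{-G_{\mathcal B}}+e^{-G_{\mathcal C}})$.

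By Eqs. (6) and (11), $G_1$ is to leading order $2\pi\sigma_1R-\pi g_1R^2$ below $R_c$ and $2\pi\sigma_+R-\pi g_+R^2$ above it. The slopes on the two sides of the kink are $2\pi(\sigma_1-2\gamma\sigma_2)$ and $2\pi(\sigma_1-\sigma_2-2\gamma\sigma_2)$. Their signs define three regimes:

$$\begin{aligned}
n_c<n^*&\quad\text{for}\quad \gamma<(\sigma_1-\sigma_2)/2\sigma_2,\\
n_c\simeq n^*&\quad\text{for}\quad (\sigma_1-\sigma_2)/2\sigma_2<\gamma<\sigma_1/2\sigma_2,\\
n_c>n^*&\quad\text{for}\quad \gamma>\sigma_1/2\sigma_2 .
\end{aligned}\tag{17}$$

James *et al.* found that $n_c$ first reaches $n^*$ close to the $\mathcal{AB}$ coexistence line $\gamma=0$, and raised the possibility that this is common [5]. Equation (17) shows that it follows from the symmetry $\sigma_1=\sigma_2$ of their lattice model. For unequal tensions the two lines leave the triple point in different directions.

In the first regime the maximum lies on the $\mathcal C$ channel, near $R^*=\sigma_+/g_+$. The term $2\pi RE$ has a slope $O(g^{2/3})$ there, while the curvature of $G_{\mathcal C}$ is of order $g$. Evaluating $G_{\mathcal C}$ at $R^*$ rather than at its true maximum therefore makes a vanishing error, and

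$$G_1(n^*)=\frac{\pi\sigma_+^2}{g_+}+2\pi R^*E(h^*)+\ln\!\big(4\pi^2R^{*5/2}\sigma_+^{-3/2}\big)+o(1),\tag{18}$$

with $h^*=(\sigma_1g-\sigma_2g_1)/\sigma_+$. The first and third terms are those of one-step nucleation with the tension $\sigma_+$. The second is positive and diverges as $g^{-1/3}$. The shell thus suppresses the density of critical nuclei by a stretched exponential, which no power-law prefactor can absorb.

## V. INCOMPLETE WETTING

When the contact angle is fixed and nonzero, the leading behavior can be found for clusters of any shape in any dimension $D$. We use a standard rewriting of the surface energy of a ternary system (see e.g. Ref. [11]). Define $\tau_0$, $\tau_{\mathcal B}$ and $\tau_{\mathcal C}$ by

$$\tau_0+\tau_{\mathcal B}=\sigma_{\mathcal{AB}},\qquad \tau_0+\tau_{\mathcal C}=\sigma_{\mathcal{AC}},\qquad \tau_{\mathcal B}+\tau_{\mathcal C}=\sigma_{\mathcal{BC}}.$$

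All three are positive when no phase wets the interface between the other two. The surface energy equals $\tau_0$ times the boundary area of the whole cluster, plus $\tau_{\mathcal B}$ and $\tau_{\mathcal C}$ times the boundary areas of its two parts.

Let $\phi n^\alpha$ be the area of a sphere of size $n$, with $\alpha=(D-1)/D$. Applying the isoperimetric inequality to each of the three regions gives, for sharp interfaces,

$$G(n,f)\ge\phi n^\alpha\big[\tau_0+\tau_{\mathcal B}(1-f)^\alpha+\tau_{\mathcal C}f^\alpha\big]-n(g_1+fg),\tag{19}$$

with equality at $f=0$ and $f=1$. The right side is strictly concave in $f$ and rises from both ends with infinite slope. The optimal cluster is therefore always pure, and the CNT location of the FPT is correct at this order. Both pure clusters are also local minima for every $n$. The lower spinodal, which diverges as $1/g$ for complete wetting, is absent.

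The crossover between the two cases occurs at small contact angles, where the model of Section II applies. We add a contact interaction in the usual way [12]. The transfer operator for the local shell thickness $\ell$ is given the boundary condition $\partial_\ell\Psi=-\kappa\Psi$ at $\ell=0$. The hard wall corresponds to $\kappa=-\infty$. For $\kappa>0$ the interfaces bind, and at the triple point $\sigma_{\mathcal{AC}}=\sigma_+-\kappa^2/2\sigma_r$.

In this case we define the $\mathcal C$ channel by requiring the shell to be everywhere thinner than $w$. In SM Section S5 we show that, as $g\to0$ at fixed $q=\kappa(\sigma_rg)^{-1/3}$,

$$R_c=\frac{2\sigma_2}g+\frac{z(q)}{(\sigma_rg)^{1/3}}-\frac{3\ln\lambda}{4\pi\sigma_2}+o(1),\tag{20}$$

where $z(q)$ is the smallest root of $\mathrm{Ai}'(-z)+q\,\mathrm{Ai}(-z)=0$.

For $q\to-\infty$ we recover Eq. (12). At the wetting transition, $z(0)=1.019$. For $q\to+\infty$, $z\simeq-q^2$, and the first two terms of Eq. (20) reduce to Eq. (1). The formula of Ref. [5] is thus the incomplete wetting limit of Eq. (20).

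## VI. COMPARISON WITH LATTICE MODEL SIMULATIONS

Reference [5] reports $\sigma_1=\sigma_2=0.195$ for its lattice model. Its chemical potentials give $g=0.959H_s+0.8827(3.9876-H)$, where $H$ and $H_s$ are the direct and staggered fields. Its figure captions give $n_c=659$, 1779, 5379 and 8019 at four state points.

Table I compares the corresponding radii with three predictions, each obtained by direct substitution. For Eq. (1) we use the fit $\sigma_{\mathcal{AC}}=(19.299-4.739H)^{1/2}$ of Ref. [5].

**TABLE I.** Radius $R_c=\sqrt{n_c/\pi}$ at the FPT, in lattice spacings.

| $(H_s,H)$ | $g$ | Simulation [5] | Eq. (1) | $2\sigma_2/g$ | Eq. (12) |
|---|---|---|---|---|---|
| (0, 3.9) | 0.07732 | 14.5 | 18.3 | 5.0 | 16.1 |
| (0.01, 3.96) | 0.03395 | 23.8 | 31.5 | 11.5 | 26.3 |
| (0.01, 3.981) | 0.01542 | 41.4 | 60.1 | 25.3 | 44.9 |
| (0.01, 3.985) | 0.01189 | 50.5 | 75.5 | 32.8 | 54.2 |

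The relative error of Eq. (1) grows with the size of the cluster, from 27% to 49%. That of Eq. (12) falls from 11% to 7%. The remaining discrepancy is less than four lattice spacings. We would not expect better from an asymptotic formula that ignores the intrinsic width of the interfaces.

The last three states have $\gamma=-0.44$, 0.24 and 0.61. Equation (17) assigns them to $n_c<n^*$, $n_c\simeq n^*$ and $n_c>n^*$ respectively, as observed.

At the first state point, Ref. [5] finds a lower spinodal at $n=539$, or $R=13.1$, while the leading term $\sigma_2/g$ is only 2.5. As a rough estimate of the correction, we replace $\psi$ by its small-$x$ form $2b/x^3$. This gives $y_s\approx22$ and $R_s\approx11$.

An upper spinodal was also seen at this state point. Since $w^2U\le n$, the weight of cores at $r=r_0$ is at most $(g^{3/2}/2\pi)\,n\,e^{-\pi\sigma_2^2/g}$ per unit $r$. Such cores are rare until $\ln n$ is of order $\pi\sigma_2^2/g$, but this exponent is only 1.5 at the state in question. We therefore interpret the observed spinodal as the onset of many cores, which Eq. (7) does not describe. That onset recedes to exponentially large sizes as $g\to0$.

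## VII. RELATIONSHIP TO PREVIOUS MODELLING OF TWO-STEP NUCLEATION

The terms of Eq. (7) outside the logarithms are those of the core-shell theories of Iwamatsu [4] and Kashchiev [13]. The leading terms of Eqs. (12) and (16), and Eqs. (14) and (17), follow from those terms alone. The new content of Eq. (7) is the interaction $-\ln(w^2U)$, which replaces the term $2\pi R\,S\,e^{-(R-r)/\xi_0}$ tested by Eaton *et al.* [6].

With constant $S$ and $\xi_0$, the exponential form gives a shell thickness and a shift of $R_c$ that grow as $\ln(1/g)$, whereas we find $g^{-1/3}$. In Ref. [6] the fitted range increases and the fitted amplitude decreases on approach to $\mathcal{BC}$ coexistence. This is the trend expected when an exponential is fitted to a power law. That calibrated model describes the simulated sizes well, and we do not claim greater numerical accuracy there. Equation (7) needs neither fitted function, and it supplies the large-size behavior that such fits cannot.

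Several ingredients of our analysis come from the theory of wetting. The planar film free energy $E(h)$ and its dependence on a contact interaction are well known [8,12]. Gil and Mikheev [14] showed that the curvature of a rigid circular substrate acts as an added pressure and produces a film of thickness $R^{1/3}$. Ferrari and Spohn [15] analyzed the corresponding Brownian problem. Schonmann and Shlosman [16] established, at leading order, a sharp conversion inside a rigid box in the Ising model.

The link between the extreme height of a periodic interface and the Brownian excursion area is due to Majumdar and Comtet [17]. Equation (8) extends it to a closed droplet, where the translation modes produce the exponential weight. Nested droplets also occur in studies of vacuum decay in 2D field theory [18]. To our knowledge, the FES of two nested fluctuating interfaces, and the laws for the FPT, spinodal and barrier that follow from it, have not been given before.

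## VIII. DISCUSSION

In summary, capillary waves fix the interaction between the interfaces of a 2D core-shell fluctuation. The resulting FES has a unique first-order FPT, with a spinodal on the $\mathcal C$ channel and none on the $\mathcal B$ channel. The fluctuation corrections to $R_c$ and to the barrier grow as $g^{-1/3}$, and the correction to the spinodal radius grows as $g^{-1/2}$. They account for a large part of the cluster sizes seen in simulations.

The main assumption is the capillary-wave model itself. It omits anharmonic terms, curvature corrections to the tensions, and the intrinsic width of the interfaces. For short-range forces we expect these to shift $R_c$ by a molecular length. They would then alter the constant in Eq. (12) but not the divergent terms. Rigorous results for planar Ising and Potts interfaces support this expectation [19,20], but we have not proved it for any lattice model. We have also only estimated $y_s$, and have not treated anisotropy or kinetics. Apart from Eq. (19), our results are specific to 2D.

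The theory suggests two direct tests. First, simulated surfaces at different state points should collapse onto the single function $U$ once the explicit terms of Eq. (7) are subtracted. Second, the excess of $R_c$ over $2\sigma_2/g$ should approach $3/2$ times the shell thickness.

---

# SUPPLEMENTAL MATERIAL

## S1. Weight of an interface and the excursion formula

Let $\zeta=\sum_{k\ge1}(a_k\cos k\theta+b_k\sin k\theta)$, where the coefficients are independent centered Gaussians of variance $1/\pi k^2$. This is a Brownian bridge of duration $2\pi$ with its mean removed. We multiply its distribution by

$$e^{\frac12\oint\zeta^2d\theta}=\prod_k e^{\pi(a_k^2+b_k^2)/2}.$$

For $k=1$ the Gaussian factor cancels, leaving $\frac12\,da_1db_1$. For each $k\ge2$ the variance becomes $1/\pi(k^2-1)$, and the normalization contributes a factor $k^2/(k^2-1)$. The product of these factors is 2. Hence, for any nonnegative functional $O$,

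$$\Big\langle e^{\frac12\oint\zeta^2d\theta}\,O[\zeta]\Big\rangle=\int d^2\mathbf c\;\big\langle O[\mathbf c\cdot\mathbf u+\xi]\big\rangle.\tag{S1}$$

We normalize the sum over shapes by Wiener measure, for which a straight interface has free energy $\sigma$ per unit length. Closed paths with action $(\sigma/2\rho)\oint\delta'^2d\theta$ then have total weight $(\sigma/\rho)^{1/2}/2\pi$ per unit mean radius, and $\delta=(\rho/\sigma)^{1/2}\zeta$. The remaining part of the action supplies the exponential in Eq. (S1). Restoring the physical units of $\mathbf c$ gives a further factor $\sigma/\rho$, and we obtain Eq. (3).

Next take $O$ to be the indicator of $\min\zeta>-x$. The right side of Eq. (S1) is then $U(x)$. Vervaat's theorem [21] states that a Brownian bridge, shifted cyclically to start at its minimum and measured from that minimum, is a Brownian excursion. Thus $\zeta-\min\zeta$ is a cyclic shift of $\eta$. Since $\zeta$ has zero mean, $-\min\zeta=\bar\eta$ and $\oint\zeta^2d\theta=\oint(\eta-\bar\eta)^2d\theta$. This gives Eq. (8).

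## S2. Properties of $U$

*Concavity.* The inequalities in Eq. (5) are linear in $(x,\mathbf c,\xi)$, and so define a convex set. Gaussian measures are log-concave [22], so the probability that the inequalities hold is log-concave in $(x,\mathbf c)$. By Prékopa's theorem, integration over $\mathbf c$ preserves log-concavity [23]. Hence $\ln U$ is concave, and it is increasing by Eq. (8). Its derivative $\psi$ exists outside a countable set, where either one-sided value may be used.

*Large $x$.* The set in Eq. (5) is convex, and its support function is at most $x+\xi$. Its perimeter is the integral of its support function, and so is at most $2\pi x$. The isoperimetric inequality then gives $U\le\pi x^2$. The set also contains the disk of radius $x+\min\xi$ whenever this is positive. Hence $U/\pi x^2\to1$.

*Small $x$.* Let $F(x)$ be the probability that $\bar\eta<x$, and let $M=\max\eta$. Since

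$$0\le\tfrac12\oint(\eta-\bar\eta)^2d\theta\le\tfrac12\oint\eta^2d\theta\le\pi M\bar\eta,$$

Eq. (8) gives $F\le U\le\langle e^{\pi xM}\,\mathbf 1(\bar\eta<x)\rangle$.

On a grid of spacing $t$, the density of the excursion is a product of one-point factors and factors $\sinh(\eta_i\eta_{i+1}/t)$. The logarithm of the latter has a positive mixed second derivative, because $s\coth s$ is increasing. The density therefore satisfies the FKG condition, under which increasing and decreasing functions are negatively correlated [24]. Refining the grid extends this inequality to the increasing function $e^{\pi xM}$ and the decreasing event $\bar\eta<x$. Since $M$ has a Gaussian tail,

$$F(x)\le U(x)\le F(x)\,\langle e^{\pi xM}\rangle=F(x)\,[1+O(x)].\tag{S2}$$

We now use two known results for the area $B$ under an excursion of unit duration [25]. With $-z_j$ the zeros of $\mathrm{Ai}$,

$$\langle e^{-sB}\rangle=\sqrt{2\pi}\,s\sum_je^{-z_j(s^2/2)^{1/3}},\qquad \Pr(B<a)\simeq\tfrac23z_1^{3/2}a^{-2}e^{-2z_1^3/27a^2}\quad(a\to0).$$

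Brownian scaling gives $\bar\eta=\sqrt{2\pi}\,B$. The second result and Eq. (S2) give the first line of Eq. (9). The first result gives

$$L(y)\equiv\int_0^\infty F(x)e^{-yx}dx=\frac{\langle e^{-y\bar\eta}\rangle}{y}=2\pi\sum_je^{-z_j(\pi y^2)^{1/3}}.\tag{S3}$$

## S3. Weight of the $\mathcal C$ channel

Put $\ell=R-r$, $w_0^2=R/\sigma_r$ and $y=2\pi hRw_0$. For $gR$ in a compact range above $\sigma_2$, $hR$ is of order one, and $y$ and $w_0$ are of order $R^{1/2}$. We have exactly

$$w^2=w_0^2-\ell/\sigma_2,\qquad \Phi(R)-\Phi(r)=2\pi hR\,\ell-\pi g\ell^2,\qquad z_1(\pi y^2)^{1/3}=2\pi R\,E(h).\tag{S4}$$

We split the integral in Eq. (10) at $x_1=KR^{-1/6}$, where $K$ is a large constant.

For $r\ge r_0$ we have $g\ell\le hR$, so $\Phi(R)-\Phi(r)\ge\pi hR\,\ell$. Also $w\ge w_0(\sigma_2/\sigma_+)^{1/2}$ and $w^2U\le\pi R^2$. The range $x>x_1$ therefore contributes at most a power of $R$ times $\exp[\Phi(R)-cKR^{1/3}]$, with $c>0$ independent of $K$. For large $K$ this is exponentially small compared with $\exp[\Phi(R)-2\pi RE]$. The part of Eq. (S3) with $x>x_1$ is negligible for the same reason.

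For $x\le x_1$ we have $\ell=O(R^{1/3})$. The ratios $r/R$, $w/w_0$ and $|dr/dx|/w_0$ are then all $1+O(R^{-2/3})$. Equation (S4) gives $\Phi(R)-\Phi(r)=yx+O(R^{-1/3})$, and Eq. (S2) gives $U=F[1+O(R^{-1/6})]$. Hence

$$W=\frac1{2\pi}\left(\frac{\sigma_2w_0^2}R\right)^{3/2}e^{\Phi(R)}\,L(y)\,\big[1+O(R^{-1/6})\big].$$

Here $\sigma_2w_0^2/R=\lambda$, and the terms $j\ge2$ of $L$ are exponentially smaller than the first. This gives Eq. (11).

The same estimates show that $x$ is asymptotically distributed as $F(x)e^{-yx}/L(y)$. Let $A=z_1(\pi y^2)^{1/3}$ and $\bar x=2A/3y$. For $0<t<1$, Markov's inequality gives

$$\Pr[x>(1+\epsilon)\bar x]\le e^{-ty(1+\epsilon)\bar x}\,\frac{L((1-t)y)}{L(y)}\simeq\exp\Big\{-A\big[\tfrac23t(1+\epsilon)-1+(1-t)^{2/3}\big]\Big\}.$$

The bracket is positive for small $t$, and $A\to\infty$. The lower tail is bounded in the same way using $L((1+t)y)$. Thus $\ell\simeq w_0\bar x$, which is Eq. (13).

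## S4. Lower spinodal

By Eq. (15) the slope is positive for $r\le r_0$, and by Eq. (9) $G\to\infty$ as $r\to R$. A local minimum therefore exists if the slope is negative somewhere in $r>r_0$, and none exists if the slope is positive throughout.

Set $R=r_0+tg^{-1/2}$ with $t\ge0$ bounded. For $r_0\le r<R$, $x$ is bounded and $w=(\lambda/g)^{1/2}[1+O(g^{1/2})]$. Also $gr-\sigma_2=tg^{1/2}-gwx$. Equation (15) becomes, uniformly in this range,

$$w\,\frac{\partial G}{\partial r}=2\pi\lambda x+\psi(x)\big[1+O(g^{1/2})\big]-2\pi\sqrt\lambda\,t+O(g^{1/2}),\tag{S5}$$

where the factor multiplying $\psi$ is at least one.

If $2\pi\sqrt\lambda\,t<y_s$, the right side is positive for all $x$ once $g$ is small, and there is no minimum. If $2\pi\sqrt\lambda\,t>y_s$, choose $x_0$ with $2\pi\lambda x_0+\psi(x_0)<2\pi\sqrt\lambda\,t$. Since $\psi>0$, this point has $r>r_0$. The slope there is negative for small $g$, and a minimum exists.

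Finally, increase $R$ along the curve $x=x_0$. Both $r$ and $w$ increase on this curve, so $-2\pi w(gr-\sigma_2)$ decreases. The other terms of $w\,\partial G/\partial r$ remain equal to $\psi(x_0)+O(g^{1/2})$. The slope stays negative, so a minimum exists at every larger $R$. This establishes Eq. (16).

## S5. Contact interaction

By Section S1, $U(x)\,dx/2\pi$ is the sum over closed positive paths $\eta(\theta)$ with $\bar\eta\in dx$, weighted by $\exp[\frac12\oint(\eta-\bar\eta)^2d\theta]$. Here $\eta$ now denotes the local shell thickness in units of $w$. The path measure is generated by $-\frac12\partial_\eta^2$ with a hard wall at $\eta=0$. The contact interaction replaces the wall by the condition $\partial_\eta\Psi=-\kappa w_0\Psi$, and Eq. (7) holds with $U$ modified accordingly.

The thin-shell condition is $\max\eta<1$, and it implies $x<1$. On this set,

$$0\le\tfrac12\oint(\eta-\bar\eta)^2d\theta\le\pi x,\qquad \Phi(R)-\Phi(r)=yx+O(x^2).$$

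The other factors in Eq. (10) vary by a relative amount $O(R^{-1/2})$. Up to a factor $1+o(1)$, $W\lambda^{-3/2}e^{-\Phi(R)}$ therefore lies between $T(y+C)$ and $T(y-C)$ for some constant $C$, where

$$T(y)=\mathrm{Tr}\,\exp\Big[-2\pi\Big(-\tfrac12\partial_\eta^2+\frac{y\eta}{2\pi}\Big)\Big].$$

The operator acts on $0<\eta<1$, with the contact condition at 0 and a hard wall at 1.

Substituting $\eta=(\pi/y)^{1/3}s$ turns the exponent into $-(\pi y^2)^{1/3}(-\partial_s^2+s)$. The contact condition becomes $\partial_s\Psi=-q_h\Psi$, with $q_h=\kappa(2\sigma_rh)^{-1/3}$. On the half line the ground state is $\mathrm{Ai}(s-z)$, with eigenvalue $z=z(q_h)$.

For bounded $q_h$, three corrections are negligible. The far wall lies at $s=(y/\pi)^{1/3}$ and shifts $z$ by an exponentially small amount. The excited states are suppressed by $e^{-cy^{2/3}}$. Changing $y$ by $C$ changes the exponent by $O(y^{-1/3})$.

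Equation (11) therefore holds, with an error $o(1)$, when $z_1$ is replaced by $z(q_h)$. At $W=1$ we again have $h=(g/2)[1+O(g^{2/3})]$, so $q_h=q+O(g^{2/3})$. The steps leading to Eq. (12) then give Eq. (20).
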